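\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Universality of Discrete and Smooth Voss Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voss nets are conjugate nets of geodesics. Both they and their discrete counterparts bend with one degree of freedom. The developable discrete ones are the rigidly and flat-foldable generalizations of the Miura-ori, which are stored as a flat stack and deployed by driving a single hinge. An $m\times n$ net of this kind has only $O(m+n)$ parameters, and the shapes it can approximate have been known only in special cases or from numerical experiments.

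We prove that there is no restriction on the shape, and none on the motion either. A continuous motion of a parametrized square in $\R^3$ is a uniform limit of deployments of such origami if and only if it starts in a plane. Each approximant is folded from one planar sheet with strictly convex panels and is exactly rigid-foldable. In particular, one crease pattern can open from an arbitrarily small flat stack and pass arbitrarily close to any finite list of prescribed surfaces. The folded sheets are locally embedded, but, as in Kempe's theorem on linkages, different parts may cross.

In the smooth setting, we prove that every continuous motion of a square is a uniform limit of isometric deformations of real analytic Voss nets, provided that singular curves are admitted.
\end{abstract}

\noindent\textbf{Key words.} Voss surfaces, rigid origami, isometric deformations, inverse design, universality

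\noindent\textbf{MSC codes.} 53A05, 53A17, 52C25

\section{Introduction}

A deployable structure should be compact in storage, simple to actuate, and able to take the shape its designer asks for. For structures made of rigid quadrilateral panels, the second demand is already severe, because a generic quad mesh does not move at all. The best known exceptions are the discrete Voss nets. Those that can be folded from a flat sheet include the Miura-ori. They collapse to a flat stack and have one degree of freedom, so they meet the first two demands.

The third demand is in doubt, since such a net is determined by data along two of its sides. A recent result points the same way. Rasoulzadeh \cite{Ras} classified the smooth Voss surfaces that can be collapsed by a scissor motion and found only a few finite-dimensional families. There, compact storage costs almost all freedom of shape. We show that for storage by flat folding, and in the sense of uniform approximation, it costs none.

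\subsection{Review on the design space of Voss nets}
Voss \cite{Voss} introduced the surfaces that carry a conjugate net of geodesics. Each has a one-parameter isometric deformation that keeps the net conjugate. Sauer and Graf \cite{SG} found the flexible quad meshes that correspond to them, in which opposite angles at every vertex are equal. Kokotsakis \cite{Kok} added the case of supplementary opposite angles. Meshes of the latter type are called \emph{anti-V-hedra} \cite{Kil} or \emph{rigidly and flat-foldable quadrilateral mesh origami} \cite{Feng}. Their flexibility was analyzed by Schief, Bobenko and Hoffmann \cite{SBH} and by Tachi \cite{Tachi}.

\paragraph{Related works}
The problem of approximating a given surface by such a mesh is known as \emph{inverse design}. Dudte, Vouga, Tachi and Mahadevan \cite{Dudte} treat generalized cylinders by an explicit construction. For doubly curved targets they use optimization, and the results are in general not rigid-foldable. He and Guest \cite{HG} approximate a restricted class of surfaces by quadrilateral origami with one degree of freedom. Feng, Dang, James and Plucinsky \cite{Feng} parametrize all rigidly and flat-foldable patterns by boundary data and formulate the inverse problem for this class. Dang et al.\ \cite{Dang} solve it numerically for many targets. They single out as a basic difficulty that $O(m+n)$ parameters must position $mn$ vertices. Kilian et al.\ \cite{Kil} give interactive design tools. To our knowledge, no approximation theorem was available for general doubly curved targets, nor for prescribed motions.

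\paragraph{Other classical \& contemporary strands}
Flexible $3\times3$ meshes were classified by Izmestiev \cite{Izm}, and further special families of arbitrary size have appeared recently \cite{HHO,Naw}. Universality is known for objects whose combinatorics may be chosen freely. This includes planar linkages \cite{Kempe,KM}, spatial linkages \cite{LSS} and polyhedral linkages \cite{Mir}. It also includes Origamizer \cite{DT}, which folds any polyhedron from a sheet but does not supply a rigid folding motion. In our problem the combinatorics is a square grid, the mechanism is overconstrained, and all of its points must follow the target.

\subsection{Contribution and outline of the article}
Our question is \emph{which shapes and which motions can Voss nets approximate?} The answer is all of them.

Section~\ref{sec:not} fixes notation and defines the meshes under study, which we call V-origami. Section~\ref{sec:nets} describes them by affine functions. In this description the positions of the creases enter linearly once their directions and folding rates are fixed. This is the discrete form of a fact used in \cite{Ras}: Voss surfaces are rotation fields of pseudospherical surfaces, and rotation fields form a vector space.

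Section~\ref{sec:walls} contains two density results. The first says that one strip of panels can follow any motion of a curve. The second says that the effects of certain pairs of parallel creases span a dense subspace of the space of such strips. It is proved by analytic continuation in the folding rate of the creases.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:main}. It states that \emph{every continuous motion of a square that starts in a plane is a uniform limit of deployments of V-origami}. Corollary~\ref{cor:design} deduces that inverse design is solvable to any accuracy, for any finite number of targets at once. Self-intersections are allowed throughout, and we give no bound on the number of panels (see Remark~\ref{rem:limits}).

Section~\ref{sec:smooth} treats smooth Voss nets. Theorem~\ref{thm:smooth} states that their classical isometric deformation is also universal, if singular curves are admitted.

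\section{Notations and Conventions}\label{sec:not}
We identify $\R^2$, with coordinates $(x,y)$, with the horizontal plane spanned by $e_1,e_2$ in $\R^3$. The translation by $c$ is $T_c$. The parameter domain is $\Omega=[0,1]^2$. We use the Banach space
\[
\cC=\{c\in C([0,1],\R^3)\mid \ip{c(0)}{e_3}=0\}
\]
with the supremum norm $\|\cdot\|$. A continuous motion $\Omega\times[0,1]\to\R^3$ that starts in $\R^2$ is the same as a continuous map $\Omega\to\cC$.

\subsection{Sheets \& V-origami}
\begin{definition}
A \emph{sheet} is a closed polygonal disk $D\subset\R^2$ tiled by strictly convex quadrilaterals, its \emph{panels}, in the pattern of a rectangular grid with at least two panels in each direction. A \emph{chart} is a homeomorphism $\chi\colon\Omega\to D$ that maps the cells of a product subdivision of $\Omega$ onto the panels. A \emph{folding} is a continuous map $D\to\R^3$ that is a rigid motion on each panel.
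\end{definition}

\begin{definition}\label{def:origami}
A \emph{V-origami} is a sheet $D$ with a continuous family of foldings $f^t$, $t\in[0,\infty]$, such that
\begin{enumerate}
\item opposite panel angles at each interior vertex add up to $\pi$,
\item for each interior grid polyline there is a constant $k>0$ such that the dihedral angle at all of its edges is $2\arctan(kt)$.
\end{enumerate}
\end{definition}

Thus $f^0$ is folded flat, $f^\infty$ is the unfolded sheet, and every hinge opens strictly monotonically in between. The intermediate states have the following standard properties.

\begin{proposition}\label{prop:basic}
Let $(D,f^t)$ be a V-origami and $0<t<\infty$. Then $f^t$ is locally injective. Moreover, every folding sufficiently close to $f^t$ is congruent to some $f^{t'}$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:basic}.
\end{proof}

\subsection{Folds}
For $b\in\R^2$, regard $\hat b=b\times e_3$ as a pure quaternion. Let $B$ be an affine function on $\R^2$ with gradient $b\ne0$. We write $R_B=R_B(t)$ for the rotation of $\R^3$ about the line $B=0$ whose linear part $r_b=r_b(t)$ is conjugation by the quaternion $t+\hat b$. It turns $b$ towards $e_3$ by the angle $\pi-2\arctan(t/|b|)$. Note that $r_{-b}=r_b^{-1}$.

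For the second family of creases we need a normalization that includes permanent half-turns. Let $L$ be an affine function with unit gradient $a$, and let $\tau\ge0$. We write $S_{\tau,L}$ for the rotation about the line $L=0$ with quaternion $\tau t+\hat a$. Then $S_{\tau,L}=R_{L/\tau}$ for $\tau>0$, while $S_{0,L}$ is a half-turn for every $t$.

\section{V-origami as Nets of Affine Functions}\label{sec:nets}

The next lemma encodes the known kinematics of a flat-foldable vertex. Algebraically it is the refactorization of a quadratic quaternion polynomial (see \cite{HSS,HSFS}), and on gradients it is Adler's recutting map \cite{Adler}.

\begin{lemma}[Vertex rule]\label{lem:vertex}
Let $L,B$ be affine functions with gradients $a,b$, where $|a|=1$ and $q=|b|>0$. Let $0\le\tau<1/q$, and put
\begin{equation}\label{eq:rule}
\begin{gathered}
\kappa=\frac{1-\tau^2q^2}{|a-\tau b|^2},\qquad
\gamma=\frac{2(\ip ab-\tau q^2)}{|a-\tau b|^2},\\
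L'=\kappa L-\tau(\kappa+1)B,\qquad B'=\gamma L-\kappa B.
\end{gathered}
\end{equation}
Then the gradients of $L',B'$ satisfy $|a'|=1$ and $|b'|=q$, and
\begin{equation}\label{eq:sum}
L+\tau B'=\tau B+L'=\kappa\,(L-\tau B).
\end{equation}
If the lines $L=0$ and $B=0$ meet, then $S_{\tau,L}R_{B'}=R_BS_{\tau,L'}$ for all $t$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:sum} follows from $\tau\gamma=\kappa-1$. For the rest we may assume $\tau>0$, by continuity. Put $\beta=\tau b$ and $\beta'=\tau b'$. Then
\[
a'=\kappa(a-\beta)-\beta,\qquad \beta'=\kappa(a-\beta)-a,\qquad \kappa|a-\beta|^2=1-|\beta|^2.
\]
Expanding gives $|a'|^2=\kappa|a-\beta|^2+|\beta|^2=1$ and $|\beta'|^2=1-\kappa|a-\beta|^2=|\beta|^2$. Since $\hat a\hat\beta+\hat\beta\hat a=-2\ip a\beta$, we also get
\[
\hat a\hat\beta'-\hat\beta\hat a'=1-|\beta|^2-\kappa|a-\beta|^2=0.
\]
Together with $a+\beta'=\beta+a'$, this yields $(s+\hat a)(s+\hat\beta')=(s+\hat\beta)(s+\hat a')$ for $s=\tau t$. So $S_{\tau,L}R_{B'}$ and $R_BS_{\tau,L'}$ have the same linear part. Both fix every common zero of $L$ and $B$, hence they are equal.
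\end{proof}

\begin{definition}\label{def:formal}
Take a path $c\in\cC$, affine functions $B_{01},\dots,B_{0n}$ with gradients of norms $q_j>0$, and \emph{rows} $(\tau_i,L_{i0})$, $1\le i\le m$, where $L_{i0}$ has unit gradient and $0\le\tau_iq_j<1$ for all $j$. Define $(L_{ij},B_{ij})$ by applying \eqref{eq:rule} with $\tau=\tau_i$ to $(L_{i,j-1},B_{i-1,j})$. We call the result a \emph{formal net} if, for all $i,j\geq1$, the lines $L_{i,j-1}=0$ and $B_{i-1,j}=0$ meet in exactly one point $X_{ij}$.
\end{definition}

The point $X_{ij}$ is also a zero of $L_{ij}$ and $B_{ij}$. By Lemma~\ref{lem:vertex}, there are unique rigid motions $\Phi_{ij}(t)$, the \emph{frames}, with
\begin{equation}\label{eq:frames}
\Phi_{00}=T_c,\qquad \Phi_{ij}=\Phi_{i-1,j}\,S_{\tau_i,L_{ij}},\qquad \Phi_{ij}=\Phi_{i,j-1}\,R_{B_{ij}}.
\end{equation}
We call $X_{ij}$ the \emph{planar vertices} and $Y_{ij}=\Phi_{ij}X_{ij}\in\cC$ the \emph{spatial vertices}. Being a formal net is an open condition, and both kinds of vertices depend continuously on the data.

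The quadrilaterals of a formal net may be degenerate, crossed or overlapping. To exclude this we use, for $C>0$, the open convex cones
\[
H_C=\{(x,y)\mid x>C|y|\},\qquad V_C=\{(x,y)\mid Cy>|x|\}.
\]
A line is \emph{$C$-steep} if it has a direction vector in $V_C$.

\begin{proposition}\label{prop:sheet}
Consider a formal net with $m,n\ge3$ and all $\tau_i>0$, whose edges satisfy
\begin{equation}\label{eq:cones}
X_{i,j+1}-X_{ij}\in H_C,\qquad X_{i+1,j}-X_{ij}\in V_C.
\end{equation}
Then the quadrilaterals $P_{ij}=X_{ij}X_{i,j+1}X_{i+1,j+1}X_{i+1,j}$ form a sheet, and $f^t|_{P_{ij}}=\Phi_{ij}(t)$ defines a V-origami, where we set $c(t)=c(1)$ for $t\ge1$. For any $0=u_1<\dots<u_m=1$ and $0=v_1<\dots<v_n=1$, the piecewise bilinear map with $\chi(u_i,v_j)=X_{ij}$ is a chart.
\end{proposition}
\begin{proof}
We have $\det(p,p')>0$ for $p\in H_C$ and $p'\in V_C$. So $P_{ij}$ turns left at all four corners and is strictly convex. On each cell, $\chi_v\in H_C$ and $\chi_u\in V_C$. Hence $\chi(u',v')-\chi(u',v)\in\pm H_C$ unless $v'=v$, and $\chi(u',v)-\chi(u,v)\in\pm V_C$ unless $u'=u$. The four cones are disjoint and omit $0$, so $\chi$ is injective.

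By \eqref{eq:frames}, the frames of adjacent panels differ by a rotation about their common edge. Thus $f^t$ is a folding. Its dihedral angles are $2\arctan(\tau_it)$ along row $i$ and $2\arctan(t/q_j)$ along column $j$. At $t=0$, the identity of Lemma~\ref{lem:vertex} says that the four reflections in the creases at a vertex, taken in cyclic order, compose to the identity. So the sum of two opposite angles is a multiple of $\pi$. It lies in $(0,2\pi)$ and therefore equals $\pi$.
\end{proof}

\section{Walls \& Pleats}\label{sec:walls}

We build a net row by row and keep track of its last strip of panels, which we call a wall.

\begin{definition}
A vector $b\in\R^2$ is \emph{transversal} if $\ip b{e_1}\ne0$. Fix transversal vectors $b_1,\dots,b_n$. A \emph{wall} is an element $\sigma=(x_1,\dots,x_n;c)$ of the Banach space $\cS=\R^n\times\cC$. It stands for the affine functions and frames
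\[
B_j(p)=\ip{b_j}{p-x_je_1},\qquad \Phi_j=T_cR_{B_1}\cdots R_{B_j}.
\]
The numbers $x_{j+1}-x_j$ are its \emph{gaps}. Its \emph{nodes} are $Y_j(\sigma)=\Phi_j(x_je_1)$.
\end{definition}
Since $R_{B_j}$ fixes $x_je_1$, the nodes depend linearly on the wall:
\begin{equation}\label{eq:nodes}
Y_j(\sigma)=c+x_1e_1+\sum_{l<j}(x_{l+1}-x_l)\,r_{b_1}\cdots r_{b_l}\,e_1 .
\end{equation}

\subsection{Walls Following a Moving Curve}
Let $\Gamma\subset C([0,1],\mathrm{SO}(3))$ be the group generated by the paths $r_b$ with $b$ transversal. Each $r_b(0)$ preserves $\R^2$, so $\Gamma e_1\subset\cC$.

\begin{lemma}\label{lem:cone}
The convex cone generated by $\Gamma e_1$ is dense in $\cC$.
\end{lemma}
\begin{proof}
Let $a$ be a transversal unit vector. For $k>0$, the path $r_{a/k}$ is the rotation about $\hat a$ by $\rho_k(t)=\pi-2\arctan(kt)$. Let $A\subset C[0,1]$ be the closed additive group generated by the $\rho_k$. Letting $k\to0$ shows that $\pi\in A$. Limits of integer multiples of $\rho_{k'}-\rho_k$, as $k'\to k$, give all real multiples of $t/(1+k^2t^2)$. So $A$ contains the closed linear span of these functions. Expanding at $k=0$, this span contains all odd powers of $t$, and hence all continuous functions that vanish at $0$. Therefore the closure $\overline\Gamma$ contains the rotation about $\hat a$ by every continuous angle $\alpha(t)$ with $\alpha(0)\in\pi\mathbb Z$.

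For $a=e_1$ and $a=(e_1+e_2)/\sqrt2$, this rotation maps $e_1$ to
\[
\cos\alpha\;e_1+\sin\alpha\;e_3\qquad\text{and}\qquad
e_1+\tfrac12(\cos\alpha-1)(e_1+e_2)+\tfrac1{\sqrt2}\sin\alpha\;e_3,
\]
respectively. In particular, some element of $\overline\Gamma$ maps $e_1$ to $-e_1$. So $\overline\Gamma e_1$ is symmetric about $0$, and the closed cone is a linear subspace. Using the angles $0$ and $\pm\alpha$, we see that it contains $(1-\cos\alpha)e_1$, $(1-\cos\alpha)e_2$ and $\sin\alpha\;e_3$. The functions $1-\cos\alpha$ include the constant $2$ and every continuous function with values in $[0,2]$ that vanishes at $0$, so they span $C[0,1]$. The functions $\sin\alpha$ span the functions that vanish at $0$.
\end{proof}

\begin{proposition}\label{prop:walls}
Let $F\colon\Omega\to\cC$ be continuous and $\eps,\delta>0$. There exist
\begin{itemize}
\item transversal vectors $b_1,\dots,b_n$, $n\ge3$, with pairwise distinct norms,
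\item numbers $0=v_1\le\dots\le v_n=1$ with $v_{j+1}-v_j\le\delta$,
\item a continuous path $\sigma\colon[0,1]\to\cS$ of walls with positive gaps,
\end{itemize}
such that $\|Y_j(\sigma(u))-F(u,v_j)\|<\eps$ for all $u$ and $j$.
\end{proposition}
\begin{proof}
Put $\eps'=\eps/5$. Choose $N\ge\max(2,1/\delta)$ such that $F$ varies by less than $\eps'$ on each cell of the grid of step $1/N$, and write $F_{ik}=F(i/N,k/N)$. By Lemma~\ref{lem:cone}, there are $g_1,\dots,g_p\in\Gamma$ and numbers $\beta_{ikl}\ge0$ with
\[
\Big\|F_{i,k+1}-F_{ik}-\sum_{l=1}^p\beta_{ikl}\,g_le_1\Big\|<\frac{\eps'}N\qquad(0\le i\le N,\ 0\le k<N).
\]
Choose an integer $K$ with $\sum_l\beta_{ikl}<K\eps'$ for all $i,k$.

Write $g_l$ as a nonempty word $W_l$ in the generators. Let $(b_j)$ be the sequence of letters in $NK$ consecutive copies of the unreduced word $W_1W_1^{-1}\cdots W_pW_p^{-1}$. Divide the copies into $N$ consecutive groups of $K$, numbered $k=0,\dots,N-1$. Set $v_j=k/N$ for $j$ in group $k$, except that $v_n=1$.

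If $j$ is the last letter of one of the subwords $W_l$, then $r_{b_1}\cdots r_{b_j}=g_l$. Define the wall $\sigma_i$ by $c=F_{i0}$ and $x_1=0$, with $x_{j+1}-x_j=\beta_{ikl}/K$ for each such $j$ in group $k$, and with all other gaps zero. For $j$ in group $k$, formula \eqref{eq:nodes} expresses $Y_j(\sigma_i)-F_{ik}$ as the sum of three terms:
\begin{itemize}
\item a fraction of $F_{i,k+1}-F_{ik}$,
\item the accumulated approximation errors,
\item the contribution of one incomplete copy.
\end{itemize}
Each has norm less than $\eps'$. Hence $\|Y_j(\sigma_i)-F(i/N,v_j)\|<4\eps'$ for all $j$, including $j=n$.

Let $\sigma$ be the piecewise linear path with $\sigma(i/N)=\sigma_i$. Since $Y_j$ is linear, $\|Y_j(\sigma(u))-F(u,v_j)\|<5\eps'$. By compactness, this persists if we add a small positive constant to every gap and rescale the $b_j$ slightly to make their norms distinct.
\end{proof}

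\subsection{Pleats \& their Effect on a Wall}
We now need rows that move a wall along the path $\sigma$. From here on, $b_1,\dots,b_n$ are fixed transversal vectors with pairwise distinct norms $q_j$.

\begin{definition}
Let $a\in\R^2$ be a unit vector, $L=\ip a\cdot$, $d\in\R$ and $0\le\tau<\min_j 1/q_j$. The \emph{pleat} $(\tau,a,d)$ is the pair of consecutive rows $(\tau,L)$ and $(\tau,d-L)$.
\end{definition}

Attach a pleat to a wall, and let $\kappa_j$ be the coefficient $\kappa$ in \eqref{eq:rule} at the $j$th vertex of its first row. Put $w_0=1$ and $w_j=(\kappa_1\cdots\kappa_j)^{-1}$. These numbers involve only gradients. They depend on $(\tau,a)$, but not on the wall.

\begin{lemma}\label{lem:pleat}
For $\tau>0$, the pleat $(\tau,a,d)$ transforms every wall $\sigma$ into the wall $\sigma+d\,E(\tau,a)$, where
\begin{equation}\label{eq:E}
E(\tau,a)=\left(\Big(\frac{w_{j-1}-w_j}{\tau\ip{b_j}{e_1}}\Big)_{j=1}^n\ ;\ \frac{2(\tau t\,e_3-a)}{1+\tau^2t^2}\right)\in\cS .
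\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:rule} maps a pair $(L,B)$ to $(L',B')$ with coefficient $\kappa$. Apply it to $(s-L,B')$, where $s$ is a constant. By \eqref{eq:sum}, the gradient of $s-L-\tau B'$ is $-\kappa(a-\tau b)$. So the new coefficient is $1/\kappa$, and the output $(L'',B'')$ satisfies
\[
s-L+\tau B''=\tau B'+L''=s/\kappa-L+\tau B.
\]
Thus $L''=s/\kappa-L'$ and $B''=B+(s/\kappa-s)/\tau$. By induction on $j$, the constant entering the $j$th vertex is $s=d\,w_{j-1}$. The pleat therefore adds the constant $d(w_j-w_{j-1})/\tau$ to $B_j$. This gives the first component of \eqref{eq:E}.

The frame $T_c$ is multiplied by $S_{\tau,L}S_{\tau,d-L}$. The map $S=S_{\tau,L}$ is linear, and $S_{\tau,d-L}=T_{da}S^{-1}T_{-da}$. So the product is the translation by $d(Sa-a)$. Finally, $Sa=\big((\tau^2t^2-1)a+2\tau t\,e_3\big)/(1+\tau^2t^2)$.
\end{proof}

The following proposition is the key step. It shows that pleats control the whole wall, even if $\tau$ is tiny and the direction $a$ is almost fixed.

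\begin{proposition}\label{prop:dense}
For every small $\theta>0$, the vectors $E(\tau,a)$ with $0<\tau<\theta$ and $|a-e_2|<\theta$ span a dense subspace of $\cS$.
\end{proposition}
\begin{proof}
We first compute $w_j$. Identify $\R^2$ with $\mathbb C$. On gradients, \eqref{eq:rule} reads
\[
a'=\frac{1-\tau^2|b|^2}{\bar a-\tau\bar b}-\tau b=\frac{a-\tau b}{1-\tau\bar b\,a}.
\]
If $a=\psi/\bar\psi$ and $\psi'=\psi-\tau b\bar\psi$, it follows that $a'=\psi'/\bar\psi'$ and $|\psi'|=|\psi|\,|a-\tau b|$. Choose $\psi_0$ with $\psi_0^2=a$, and define $\psi_j=\psi_{j-1}-\tau b_j\bar\psi_{j-1}$ for all real $\tau$. Then
\begin{equation}\label{eq:w}
w_j=\frac{|\psi_j(\tau)|^2}{\prod_{l\le j}(1-\tau^2q_l^2)} .
\end{equation}
The numerator is a polynomial in $\tau$, so $w_j$ extends to a rational function.

The real-linear map $\psi\mapsto\psi-\tau b_l\bar\psi$ is nonzero and has determinant $1-\tau^2q_l^2$. At $\tau=1/q_j$ it is invertible for $l<j$, because the norms are distinct, and it has rank one for $l=j$. Hence $\psi_j(1/q_j)=0$ for exactly one unit vector $a$. We exclude these at most $n$ vectors. For every other $a$, the function $w_j$ has a pole at $1/q_j$, while $w_0,\dots,w_{j-1}$ do not.

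Now let $\Lambda$ be a continuous linear functional on $\cS$ that annihilates the given vectors. By the Hahn--Banach theorem it suffices to show that $\Lambda=0$. Write
\[
\Lambda(x;c)=\sum_j\alpha_j\ip{b_j}{e_1}\,x_j+\int_0^1\ip{c}{\dd\mu},
\]
where $\mu=(\mu_1,\mu_2,\mu_3)$ is a finite vector measure. Fix a non-excluded $a$ with $|a-e_2|<\theta$. For $0<\tau<\theta$ we have
\begin{equation}\label{eq:ann}
\frac1\tau\sum_j\alpha_j\,(w_j-w_{j-1})=2\int_0^1\frac{\ip{\tau t\,e_3-a}{\dd\mu(t)}}{1+\tau^2t^2}.
\end{equation}
The right-hand side is holomorphic in $\tau$ on $\mathbb C\setminus\{is\mid s\in\R,\ |s|\ge1\}$. This domain is connected and contains $\R$. By the identity theorem, the rational function on the left has no real poles. If $j$ were the largest index with $\alpha_j\ne0$, it would have a pole at $1/q_j$. So all $\alpha_j$ vanish.

The Taylor coefficients of \eqref{eq:ann} at $\tau=0$ now give
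\[
\int_0^1 t^{2k}\,\dd\ip a\mu=0,\qquad \int_0^1t^{2k+1}\,\dd\mu_3=0\qquad(k\ge0).
\]
By the Weierstrass theorem, $\ip a\mu=0$, and $\mu_3$ annihilates every continuous function that vanishes at $0$. Two independent choices of $a$ give $\mu_1=\mu_2=0$. Hence $\Lambda=0$ on $\cS$.
\end{proof}

\section{Universality of V-origami}\label{sec:main}

\subsection{From Formal Nets to Sheets}
Proposition~\ref{prop:dense} requires widths $d$ of both signs. The resulting formal net has all of its rows piled up along the $x$-axis, and many of its quadrilaterals may be crossed. The next lemma repairs this. It replaces each strip by a narrow double layer that runs out to a common distance and comes back.

\begin{lemma}\label{lem:fins}
Let $C,\ell>0$. Consider a formal net with $m\ge2$ and $n\ge3$ in which all lines $B_{ij}=0$ are $C$-steep. Suppose there are real numbers $x_{ij}$ with
\[
|X_{ij}-x_{ij}e_1|<\ell/2,\qquad x_{i,j+1}-x_{ij}>5(1+C)\ell .
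\]
Then there is a formal net with $2m-1$ rows that satisfies the hypotheses of Proposition~\ref{prop:sheet}, and whose $j$th spatial vertices in rows $2i-1$ and $2i$ lie within $2(1+C)\ell$ of $Y_{ij}$.
\end{lemma}
\begin{proof}
Let $g$ be an orientation-preserving rigid motion of $\R^3$ that preserves $\R^2$. Its linear part maps $e_3$ to $\pm e_3$. With this sign, put $g\cdot B=\pm B\circ g^{-1}$. This defines a linear action on affine functions that preserves inner products of gradients, so it commutes with \eqref{eq:rule}. Moreover,
\[
R_{g\cdot B}=gR_Bg^{-1},\qquad S_{\tau,g\cdot L}=gS_{\tau,L}g^{-1}.
\]
For $\tau=0$, the rule \eqref{eq:rule} reads $L'=L$ and $B'=2\ip abL-B=S_{0,L}\cdot B$.

For $1\le i<m$, let $M_i=y-(-1)^{i-1}\ell$, and let $Z_{ij}$ be the common zero of $M_i$ and $B_{ij}$. Put $g_1=\mathrm{id}$ and $g_{i+1}=g_iS_{0,M_i}$. Keep $c$ and the $B_{0j}$, and take
\[
(\tau_i,\ g_i\cdot L_{i0})\ \text{ as row }2i-1,\qquad (0,\ g_i\cdot M_i)\ \text{ as row }2i.
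\]
By induction and the first paragraph, this is a formal net with the following data.
\[
\begin{array}{c|c|c|c|c}
\text{row}&\text{functions }B&\text{frames}&\text{planar vertices}&\text{spatial vertices}\\\hline
2i-1&g_i\cdot B_{ij}&\Phi_{ij}g_i^{-1}&g_iX_{ij}&Y_{ij}\\
2i&g_{i+1}\cdot B_{ij}&\Phi_{ij}g_{i+1}^{-1}&g_iZ_{ij}=g_{i+1}Z_{ij}&\Phi_{ij}Z_{ij}
\end{array}
\]

The points $X_{ij}$, $Z_{ij}$ and $X_{i+1,j}$ lie on the $C$-steep line $B_{ij}=0$. Hence $|Z_{ij}-X_{ij}|<\frac32(1+C)\ell$. This gives the bound on the spatial vertices, and also $|Z_{ij}-x_{ij}e_1|<2(1+C)\ell$.

We check \eqref{eq:cones}. On $\R^2$, the linear part of $g_i$ is $\operatorname{diag}(1,(-1)^{i-1})$. So every edge along a row has first coordinate greater than $(1+C)\ell$ and second coordinate less than $\ell$ in absolute value. It therefore lies in $H_C$. The edges along a column are $g_iZ_{ij}-g_iX_{ij}$ and $g_{i+1}X_{i+1,j}-g_{i+1}Z_{ij}$. They lie on $C$-steep lines and have second coordinate greater than $\ell/2$. They therefore lie in $V_C$.

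Finally, replace $\tau=0$ in the even rows by a small positive number, and recompute the net from its data. All the inequalities above are strict, so they persist.
\end{proof}

\subsection{The Universality Theorem}

\begin{theorem}\label{thm:main}
For a continuous map $F\colon\Omega\times[0,1]\to\R^3$, the following statements are equivalent:
\begin{enumerate}
\item The initial surface $F(\Omega\times\{0\})$ lies in a plane.
\item For every $\eps>0$ there are a V-origami $(D,f^t)$ and a chart $\chi$ such that
\[
\big|f^t(\chi(u,v))-F(u,v,t)\big|<\eps\qquad\text{for all }(u,v)\in\Omega,\ t\in[0,1].
\]
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$: All dihedral angles of $f^0$ vanish, so its image is planar. Coplanarity of four points passes to the limit.

$(1)\Rightarrow(2)$: After a rigid motion, $F$ is a continuous map $\Omega\to\cC$. We achieve the error $5\eps$, which suffices. Choose $\delta>0$ such that $F$ changes by less than $\eps$ when $u$ and $v$ each change by at most $3\delta$. Take $b_j$, $v_j$ and $\sigma$ from Proposition~\ref{prop:walls}.

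\emph{Step 1: Constants.} Choose $\Delta,\rho>0$ such that every wall $\sigma'$ with $\|\sigma'-\sigma(u)\|\le\rho$ for some $u$ has all gaps greater than $\Delta$ and satisfies $\|Y_j(\sigma')-Y_j(\sigma(u))\|<\eps$ for all $j$. Call such walls \emph{near}. Their components $(x_1,\dots,x_n)$ range over a compact set. Choose $C$ such that the lines $\ip{b_j}\cdot=0$ are $C$-steep. Then choose $\ell>0$ with $5(1+C)\ell<\min(\Delta,\eps)$.

Attach the pleat $(0,e_2,0)$ to a near wall $\sigma'=(x;c)$. Both of its rows lie on the $x$-axis, and each reflects the lines $B_j=0$ in that axis. In both rows, the planar vertices are $x_je_1$ and the spatial vertices are $Y_j(\sigma')$. The component $c$ only translates the spatial vertices. So, by continuity and compactness, there is $\theta>0$ with the following property. If $\tau$, $|a-e_2|$ and $|d|$ are less than $\theta$, then attaching the pleat $(\tau,a,d)$ to any near wall $\sigma'$ gives a formal net with $C$-steep lines $B_{ij}=0$ and with
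\begin{equation}\label{eq:small}
|X_{ij}-x_je_1|<\ell/2,\qquad \|Y_{ij}-Y_j(\sigma')\|<\eps\qquad(i=1,2).
\end{equation}

\emph{Step 2: Following the path.} Choose $M\ge1/\delta$ such that each increment $\zeta_k=\sigma(\frac{k+1}M)-\sigma(\frac kM)$, $0\le k<M$, has norm less than $\rho/3$. By Proposition~\ref{prop:dense}, there are nonempty finite sums with
\[
\Big\|\zeta_k-\sum_l d_{kl}\,E(\tau_{kl},a_{kl})\Big\|<\frac\rho{3M},\qquad 0<\tau_{kl}<\theta,\quad |a_{kl}-e_2|<\theta .
\]
The coefficients $d_{kl}$ may be huge. Choose an integer $K$ with $|d_{kl}|<K\theta$ and $\sum_l|d_{kl}|\,\|E(\tau_{kl},a_{kl})\|<K\rho/3$ for all indices.

Start from the wall $\sigma(0)$. In stage $k=0,\dots,M-1$, attach the list of pleats $(\tau_{kl},a_{kl},d_{kl}/K)_l$, repeated $K$ times. By Lemma~\ref{lem:pleat} the effects add up exactly. So a wall reached between pleats in stage $k$ differs from $\sigma(k/M)$ by a fraction of $\zeta_k$, the accumulated approximation errors, and the effect of one incomplete list. Each of these has norm less than $\rho/3$.

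Thus all these walls are near, and \eqref{eq:small} applies to every pleat. We obtain a formal net that satisfies the hypotheses of Lemma~\ref{lem:fins}. Give each row of stage $k$ the label $k/M$. The $j$th spatial vertex of a row with label $u$ then lies within $3\eps$ of $F(u,v_j)$.

\emph{Step 3: Passing to a sheet.} Apply Lemma~\ref{lem:fins}, and let rows $2i-1$ and $2i$ inherit the label of row $i$. The error at the vertices is now less than $4\eps$. By Proposition~\ref{prop:sheet}, the new net defines a V-origami.

Raise the label of the last row to $1$. Then perturb the row labels and the $v_j$ slightly, so that both sequences increase strictly from $0$ to $1$. Let $\chi$ be the corresponding piecewise bilinear chart. In each coordinate, a point $(u,v)$ of a cell is within $3\delta$ of the original labels of the four corners. So the four spatial vertices lie within $5\eps$ of $F(u,v)$. Since $f^t$ is affine on each panel, $f^t(\chi(u,v))$ lies in the convex hull of these vertices at time $t$. This proves the estimate.
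\end{proof}

The target motion need not be isometric, smooth or injective. Any continuous motion at all can be prescribed for $t\in[\frac12,1]$, since it can be preceded by a dilation from a point. The same device settles inverse design.

\begin{corollary}[Inverse design]\label{cor:design}
Let $F_1,\dots,F_p\colon\Omega\to\R^3$ be continuous, let $0<t_1<\dots<t_p=1$, and let $\eps>0$. There is a V-origami with a chart $\chi$ such that its flat-folded state lies in a disk of radius $\eps$, and $|f^{t_k}\circ\chi-F_k|<\eps$ on $\Omega$ for every $k$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the motion that is piecewise linear in $t$, equals $0$ at $t=0$, and equals $F_k$ at $t=t_k$.
\end{proof}

\begin{remark}\label{rem:limits}
Theorem~\ref{thm:main} is consistent with the parameter count in \cite{Dang}, because the panels are allowed to be far smaller than $\eps$. The proof uses large cancellations between pleats, and it gives no bound on the number of panels or on the area of the sheet. The sheet is embedded in the plane, and its partially folded states are locally embedded by Proposition~\ref{prop:basic}. However, they may intersect themselves even when the target is embedded. We do not know whether every embedded disk is a limit of embedded states of V-origami.
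\end{remark}

\section{Universality of Smooth V-nets}\label{sec:smooth}

Following \cite{Ras}, a \emph{V-net} is a conjugate parametrization, with nowhere vanishing Gaussian curvature, whose parameter lines are geodesics. Its classical isometric deformation multiplies the two diagonal coefficients of the second fundamental form by $\lambda$ and $\lambda^{-1}$. We fix the interval $I=[\frac98,\frac54]$ for $\lambda$. Any motion can be parametrized over $I$.

\subsection{Construction from Two Paths of Loops}
We use the d'Alembert-type method of Krichever \cite{Kri} and Toda \cite{Toda} for pseudospherical surfaces, with rigid motions in place of rotations.

For an affine function $L$ on $\R^2$, let $\xi_L$ be the Killing field
\[
\xi_L(p+ze_3)=L(p)\,e_3-z\,\nabla L .
\]
It vanishes on the line $L=0$. We have $\mathfrak{se}(3)=\mathfrak k\oplus\mathfrak p$, where $\mathfrak p=\{\xi_L\}$ and $\mathfrak k$ is the algebra of planar motions.

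Put $\varrho=\frac43$. Let $\cW$ be the Banach algebra of real Laurent series $\sum c_k\lambda^k$ with the norm $\sum|c_k|\varrho^{|k|}$. This norm dominates the supremum on $I$. Let $\cG$ be the Banach Lie group of rigid motions $\Phi(\lambda)$ with entries in $\cW$ that satisfy $\Phi(-\lambda)=J\Phi(\lambda)J$, where $J$ is the reflection in $\R^2$. Its Lie algebra consists of the series with odd coefficients in $\mathfrak p$ and even coefficients in $\mathfrak k$. Let $\cG_{\ge0}$, $\cG_{>0}$ and $\cG_{<0}$ be the subgroups in which $\Phi-\mathrm{id}$ contains only the indicated powers of $\lambda$.

Every $(R,p)\in\cG$ whose rotation part $R$ is close to the identity factors as $H_+H_-^{-1}$, with $H_+\in\cG_{\ge0}$ and $H_-\in\cG_{<0}$ depending analytically on it. Indeed, the inverse function theorem gives $R=R_+R_-^{-1}$ with $R_\pm$ close to the identity. The translation parts $p_\pm$ of $H_\pm$ must then satisfy $R_+^{-1}p=R_+^{-1}p_+-R_-^{-1}p_-$. They are found by splitting $R_+^{-1}p$ into nonnegative and negative powers. No smallness of $p$ is needed.

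Let $G_+\in\cG_{>0}$ and $G_-\in\cG_{<0}$ have rotation parts close to the identity, and let $L_\pm$ be affine functions with unit gradients. Factor $G_-^{-1}G_+=H_+H_-^{-1}$, and put
\[
\Phi=G_+H_-=G_-H_+,\qquad h=H_+|_{\lambda=0}.
\]
Then $h$ is a planar motion. Suppose that the lines $L_+=0$ and $L_-\circ h=0$ meet in exactly one point $X$. We define
\[
\eta(G_+,G_-,L_+,L_-)=\Phi X\in\cW^3 .
\]
This is an analytic map on an open set. Call $(G_\pm,L_\pm)$ a \emph{Voss path} if it is a real analytic function on $[0,1]$ with
\begin{equation}\label{eq:path}
G_\pm^{-1}G_\pm'=\lambda^{\pm1}s_\pm\,\xi_{L_\pm}
\end{equation}
for a real analytic function $s_\pm\not\equiv0$.

\begin{proposition}\label{prop:smoothnet}
Let $(G_+,L_+)(u)$ and $(G_-,L_-)(v)$ be Voss paths for which $\eta=\eta^\lambda(u,v)$ is defined on $\Omega$. Then the first fundamental form of $\eta^\lambda$ does not depend on $\lambda\in I$. Wherever this form is nondegenerate and $s_+s_-\ne0$, the map $\eta^\lambda$ is a V-net. Its second fundamental form there is $\lambda P\,\dd u^2+\lambda^{-1}Q\,\dd v^2$, with $P$ and $Q$ independent of $\lambda$.
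\end{proposition}
\begin{proof}
Comparing the powers of $\lambda$ that the two expressions for $\Phi$ allow, we get
\[
\Phi^{-1}\Phi_u=\lambda s_+\xi_{L_+}+h^{-1}h_u,\qquad
\Phi^{-1}\Phi_v=\lambda^{-1}s_-\xi_{L_-\circ h}.
\]
Write $\Phi_*$ for the linear part of $\Phi$. Both fields $\xi$ vanish at $X$, so
\[
\eta_u=\Phi_*h_*^{-1}(hX)_u,\qquad \eta_v=\Phi_*X_v .
\]
These are the images under $\Phi_*$ of horizontal vectors that do not depend on $\lambda$. This proves the first claim and shows that $\nu=\Phi_*e_3$ is a unit normal. Its derivatives are
\[
\nu_u=-\lambda s_+\Phi_*\nabla L_+,\qquad \nu_v=-\lambda^{-1}s_-\Phi_*\nabla(L_-\circ h).
\]
They are independent when $s_+s_-\neq0$, so the Gaussian curvature is nonzero there.

Since $L_+$ depends only on $u$, the vector $X_v$ is a multiple of the unit direction vector $e(u)$ of the line $L_+=0$. Hence $\ip{\nu_u}{\eta_v}=0$, and the second fundamental form is as stated. Moreover, $(\Phi_*e)_v$ is a multiple of $\nu$, so the $v$-lines are geodesics. The same argument applies to the $u$-lines with the frame $\Psi=\Phi h^{-1}$. Indeed, $\Psi^{-1}\Psi_u=\lambda s_+\xi_{L_+\circ h^{-1}}$, and $hX$ lies on the line $L_-=0$, which depends only on $v$.
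\end{proof}

The constraint \eqref{eq:path} disappears under uniform limits. This is the approximate form of Chow's theorem \cite{Chow} in our group.

\begin{lemma}\label{lem:chow}
Let $\mathcal U$ be a nonempty open set of affine functions with unit gradient. Every continuous path in $\cG_{>0}$ is a uniform limit of paths $G_+$ such that $(G_+,L_+)$ is a Voss path with $L_+$ in $\mathcal U$. The same holds for $\cG_{<0}$ and $(G_-,L_-)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:chow}.
\end{proof}

\subsection{The Smooth Universality Theorem}

\begin{theorem}\label{thm:smooth}
Let $F\colon\Omega\times I\to\R^3$ be continuous and $\eps>0$. There is a real analytic family of maps $\eta^\lambda\colon\Omega\to\R^3$, $\lambda\in I$, such that
\begin{enumerate}
\item $|\eta^\lambda(u,v)-F(u,v,\lambda)|<\eps$ everywhere,
\item the first fundamental form of $\eta^\lambda$ does not depend on $\lambda$,
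\item on an open dense subset of $\Omega$, the family $\eta^\lambda$ is the classical isometric deformation of a V-net.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: Unconstrained paths.} Take the coordinate functions $L_+=x$ and $L_-=y$, a translation $G_+=T_p$, and a rotation $G_-=R$ close to the identity. Put $\tilde p=R^{-1}p$. Then $G_-^{-1}G_+=T_{\tilde p}R^{-1}$, so $H_+$ is the translation by the nonnegative powers of $\tilde p$. If $\tilde p_0$ is the constant term, then $X=-\ip{\tilde p_0}{e_2}e_2$. Hence
\begin{equation}\label{eq:eta}
\eta=p-R\,\cP(R^{-1}p),
\end{equation}
where the bounded projection $\cP$ keeps the negative powers and the $e_2$-component of the constant term.

By the Stone--Weierstrass theorem, $F$ is uniformly close to a finite sum
\[
F_0=\sum_{l=1}^r\alpha_l(u)\,\beta_l(v)\,\lambda^{-d_l}\,n_l\times n_l' .
\]
Here $\alpha_l,\beta_l$ are continuous and $d_l\ge1$. The pair $(n_l,n_l')$ is $(e_1,e_2)$ if $d_l$ is odd, and it is $(e_1,e_3)$ or $(e_2,e_3)$ if $d_l$ is even. Put $k_0=0$, choose odd integers $k_l>k_{l-1}+d_l$, and define
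\[
\omega(v)=\sum_l\beta_l(v)\,\lambda^{-k_l}n_l,\qquad z(u)=\sum_l\alpha_l(u)\,\lambda^{k_l-d_l}n_l' .
\]
The parities are such that the infinitesimal rotation $\omega\times$ lies in the Lie algebra of $\cG_{<0}$, and $T_z\in\cG_{>0}$.

Consider the product of the $l$th term of $\omega$ with the $l'$th term of $z$. For $l'>l$ its exponent is positive, so $\cP$ removes it. For $l'=l$ it is the $l$th term of $F_0$. For $l'<l$ its exponent is at most $k_{l-1}-k_l$. Since $\lambda\ge\frac98$ on $I$, large differences $k_l-k_{l-1}$ make $\cP(\omega\times z)$ as close to $F_0$ on $\Omega\times I$ as we wish. Fix such $k_l$, and write $k=k_r$.

Next we make $z$ negligible on $I$ without changing $\cP(\omega\times z)$. With $\zeta=\lambda^2/\varrho^2$, put
\[
z_N=z\cdot(1-\zeta)^N\sum_{j=0}^{k}\binom{N+j-1}{j}\zeta^j .
\]
The sum is a Taylor polynomial of $(1-\zeta)^{-N}$. So $z_N-z$ contains only powers of $\lambda$ above $k$, and $\cP(\omega\times z_N)=\cP(\omega\times z)$. Also $\|\zeta\|_\cW=1$, and $0\le1-\zeta\le\frac7{16}$ on $I$. Therefore, uniformly in $u$,
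\[
\|z_N\|_\cW=O\big(N^k2^N\big),\qquad \sup_I|z_N|=O\big(N^k(\tfrac7{16})^N\big).
\]

Let $\delta=(\frac{15}{32})^N$, $p(u)=z_N(u)/\delta$ and $R(v)=\exp(\delta\,\omega(v)\times)$. Since $\cP(z_N)=0$, equation \eqref{eq:eta} gives
\[
\eta=z_N/\delta+\cP(\omega\times z)+O\big(\delta\|z_N\|_\cW\big).
\]
On $\Omega\times I$, the first term is $O(N^k(\frac{14}{15})^N)$ and the last is $O(N^k(\frac{15}{16})^N)$. So for large $N$, the rotation $R(v)$ is close to the identity and $\eta$ is close to $F$.

\emph{Step 2: Voss paths.} Fix such an $N$. The map $\eta$ is continuous near the compact set of quadruples $(T_{p(u)},R(v),x,y)$. By Lemma~\ref{lem:chow}, we may replace $(T_{p(u)},x)$ and $(R(v),y)$ by Voss paths while changing $\eta$ arbitrarily little. This gives (1), and Proposition~\ref{prop:smoothnet} gives (2).

For (3), perturb $F$ beforehand so that, for one value of $\lambda$, it is an injective affine map on some small disk. Project a sufficiently good approximation to the plane of that map. By a degree argument its image has interior points, so by Sard's theorem it has rank two somewhere. By analyticity, the first fundamental form is nondegenerate and $s_+s_-\ne0$ on an open dense set. Proposition~\ref{prop:smoothnet} now gives (3).
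\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:basic}}\label{app:basic}
For $0<t<\infty$, no dihedral angle is $0$ or $\pi$. So $f^t$ is locally injective away from the interior vertices. At an interior vertex, the unit edge vectors $\epsilon_1,\dots,\epsilon_4$ span a spherical quadrilateral with sides shorter than $\pi$. We must show that it is simple.

Adjacent sides lie on different great circles, so they meet only at their common endpoint. Opposite sides are disjoint at $t=\infty$. Suppose they meet for some $t>0$, and take the largest such $t$. A transversal crossing at interior points would persist for larger $t$. So an endpoint of one side lies on the opposite side. Up to relabeling, $\epsilon_1$ lies on the side $\epsilon_3\epsilon_4$. Then the adjacent sides $\epsilon_3\epsilon_4$ and $\epsilon_4\epsilon_1$ share two points, a contradiction.

For the second claim, the signed dihedral angle at $\epsilon_1$ determines $\epsilon_4,\epsilon_1,\epsilon_2$ up to a rotation. The vector $\epsilon_3$ has prescribed length and prescribed inner products with $\epsilon_2$ and $\epsilon_4$. Since $\det(\epsilon_2,\epsilon_3,\epsilon_4)\ne0$, it is locally unique. Passing from vertex to vertex, one dihedral angle locally determines all the others. The family $f^t$ realizes all nearby values of that angle. \qed

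\section{Proof of Lemma~\ref{lem:chow}}\label{app:chow}
We treat $\cG_{>0}$. The other case follows by $\lambda\mapsto\lambda^{-1}$. Use the angle of the gradient and the constant term as coordinates on $\mathcal U$, and shrink $\mathcal U$ to a convex set. Choose linearly independent $L_1,L_2,L_3\in\mathcal U$. The $\xi_{L_i}$ span $\mathfrak p$, and $[\mathfrak p,\mathfrak p]=\mathfrak k$, $[\mathfrak p,\mathfrak k]=\mathfrak p$. Hence the $\lambda\xi_{L_i}$ generate a dense subalgebra of the Lie algebra of $\cG_{>0}$.

Call a path \emph{approximable} if it is a uniform limit of continuous paths $G$ for which $G^{-1}G'$ is piecewise constant with values in $\bigcup_i\R\,\lambda\xi_{L_i}$. This property is preserved by left translation, restriction, reversal, concatenation and uniform limits. Let $\mathfrak a$ be the set of $\xi$ for which $s\mapsto e^{s\xi}$, $s\in[0,1]$, is approximable. It is closed and invariant under real multiples.

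In a Banach algebra, as $N\to\infty$ and uniformly in $0\le j\le N$,
\begin{gather*}
\big(e^{\xi/N}e^{\xi'/N}\big)^j-e^{j(\xi+\xi')/N}\to0,\\
\big(e^{\xi/\sqrt N}e^{\xi'/\sqrt N}e^{-\xi/\sqrt N}e^{-\xi'/\sqrt N}\big)^j-e^{j[\xi,\xi']/N}\to0 .
\end{gather*}
The individual factors tend to the identity, so $\mathfrak a$ is closed under sums and brackets. It is therefore the whole Lie algebra. Every continuous path is a uniform limit of concatenations of translated one-parameter subgroups, and so it is approximable.

We have obtained approximations that satisfy \eqref{eq:path} with piecewise constant $s_+$ and $L_+$. Replace $s_+$ and the coordinates of $L_+$ by their Bernstein polynomials. These converge boundedly almost everywhere and keep $L_+$ in $\mathcal U$. By Gronwall's inequality, the solutions of \eqref{eq:path} with the same initial value converge uniformly. They are real analytic. If necessary, add a small constant to $s_+$ so that $s_+\not\equiv0$. \qed

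\end{document}
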